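\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On 2-connected multi-hypergraphs with large edges and no long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $n\geq r\geq k\geq 5$ we determine the largest number of edges in an $n$-vertex 2-connected multi-hypergraph whose edges have size at least $r$ and which has no Berge cycle of length $k$ or longer. It equals $\lfloor\frac{k-1}{2}\rfloor\max\{2,\lfloor\frac{n-2}{r-2}\rfloor\}$, plus one if $k$ is even. This sharpens a bound of Kostochka and Luo and extends it to $r=k$. The case $r=k$ settles the remaining part of a 1981 conjecture of Jackson on cycles in 2-connected bipartite graphs. The proof uses rotations of longest paths in the incidence graph.
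\end{abstract}

\section{Introduction}

Erd\H{o}s and Gallai~\cite{EG} proved that an $n$-vertex graph $G$ with circumference $c(G)<k$ has at most $\frac12(k-1)(n-1)$ edges. Their extremal graphs are built from small blocks, and Kopylov~\cite{Kop} found the exact bound for 2-connected graphs. We consider the corresponding problem for hypergraphs with large edges.

A {\em Berge cycle} of length $k$ is a cyclic sequence $v_1,e_1,\ldots,v_k,e_k$ of distinct vertices and distinct edges in which each edge contains the two vertices next to it. A {\em Berge path} of length $k$ is a sequence $v_1,e_1,\ldots,e_k,v_{k+1}$ with the same property. Gy\H{o}ri, Katona and Lemons~\cite{GKL} began the study of Erd\H{o}s--Gallai problems for Berge paths in $r$-uniform hypergraphs ({\em $r$-graphs}). For cycles, Kostochka and Luo~\cite{KL} showed that if $r>k\geq4$, then an $n$-vertex $r$-graph with no Berge cycle of length at least $k$ has at most $\frac{(k-1)(n-1)}{r}$ edges. Gy\H{o}ri, Lemons, Salia and Zamora~\cite{GLSZ} then found the exact values for $r\geq k$ and all $n$, both with and without repeated edges.

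Less is known for 2-connected hypergraphs. F\"uredi, Kostochka and Luo~\cite{FKL} solved the problem for $r$-graphs with $k\geq 4r$ and large $n$, and Zhao, Gerbner and Zhou~\cite{ZGZ} extended this to $k\geq 2r+2$. Li and Luo~\cite{LL} recently pointed out that no exact result is known for $k\leq 2r+1$. For $k<r$, the best bound we know of comes from the Main Theorem of~\cite{KL}. Here $D(G,X^*)=\sum_{x\in X^*}\max\{0,r-d_G(x)\}$ is the {\em deficiency} of $X^*$.

\begin{thm}[Kostochka and Luo~\cite{KL}]\label{KL}
Let $r>k\geq4$, and let $G=(X,Y;E)$ be a 2-connected bipartite graph with $|X|,|Y|\geq k$ and $c(G)<2k$. Then every $X^*\subseteq X$ with $|X^*|\geq k-1$ satisfies
\[|X^*|\leq \frac{k}{2r-k+2}\big(|Y|-1+D(G,X^*)\big).\]
\end{thm}

The case $r=k$ is the subject of a much older conjecture, which we quote following~\cite{KLZ}.

\begin{conj}[Jackson~\cite{J81}]\label{jack}
Let $G=(X,Y;E)$ be a 2-connected bipartite graph with $d(x)\geq r$ for all $x\in X$. Let $\alpha=1$ for even $r$ and $\alpha=0$ for odd $r$. Suppose that

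(i) $|X|\leq r$ and $|Y|\leq 3r-5$, or

(ii) $|X|\geq r$ and $|Y|\leq\big\lfloor\frac{2(|X|-\alpha)}{r-1-\alpha}\big\rfloor(r-2)+1$.

\noindent Then $c(G)\geq 2\min\{|X|,r\}$.
\end{conj}

Kostochka, Luo and Zirlin~\cite{KLZ} proved Part (i). To our knowledge, Part (ii) has remained open.

In this paper we replace the bound in Theorem~\ref{KL} by the exact one, for all $r\geq k$ and all values of $|Y|$. Part (ii) of Conjecture~\ref{jack} follows in a stronger form.

\section{Notation and results}

\subsection{Hypergraph notation}

We use the terminology of~\cite{KL}. A multi-hypergraph $\cH$ has {\em lower rank at least $r$} if all its edges have at least $r$ vertices. Its {\em incidence graph} has parts $X=E(\cH)$ and $Y=V(\cH)$, with adjacency given by containment. We call $\cH$ {\em 2-connected} when this graph is 2-connected. Berge cycles of length $k$ correspond to cycles of length $2k$ in the incidence graph.

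Throughout the paper,
\[\ell=k-1,\qquad \mu=\lfloor \ell/2\rfloor,\qquad \eps=\ell-2\mu .\]
Thus $\eps=1$ for even $k$ and $\eps=0$ for odd $k$.

\subsection{Results for hypergraphs}

\begin{thm}\label{hyp}
Let $n\geq r\geq k\geq4$. If $\cH$ is an $n$-vertex 2-connected multi-hypergraph with lower rank at least $r$ and no Berge cycle of length $k$ or longer, then
\[e(\cH)\leq \mu\max\Big\{2,\Big\lfloor\frac{n-2}{r-2}\Big\rfloor\Big\}+\eps .\]
For $k\geq5$ this bound is attained for every $n$ and $r$.
\end{thm}

The extremal examples are of the type described in~\cite{KL,LL}. We also obtain an exact result for paths. A weaker bound, for $n$ not divisible by $r-1$, appears in Zhang, Broersma, Gy\H{o}ri, Tompkins and Wang~\cite{Z}.

\begin{cor}\label{paths}
Let $n\geq r>k\geq5$. The maximum number of edges in an $n$-vertex connected multi-hypergraph with lower rank at least $r$ and no Berge path of length $k$ is $\mu\max\{2,\lfloor\frac{n-1}{r-1}\rfloor\}+\eps$.
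\end{cor}

\begin{rem}
Theorem~\ref{hyp} applies in particular to $r$-graphs without repeated edges. Let $k\geq5$ and $n=t(r-1)+2$ with $t\geq2$. Take $t$ sets of size $r+1$, any two of which meet exactly in $\{a,b\}$. Choose $\mu+\eps$ different $r$-subsets of the first set and $\mu$ of each other set, always including the subsets that omit $a$ and $b$, respectively. This 2-connected $r$-graph has $\mu t+\eps$ edges and no Berge cycle of length $k$ or longer. By Theorem~\ref{hyp} it is optimal when $t\leq r-3$. For large $n$ the two bounds differ by a factor of about $\frac{r-1}{r-2}$, and we do not settle that case of the problem without repeated edges.
\end{rem}

\subsection{Results for bipartite graphs}

\begin{thm}[Main Theorem]\label{main}
Let $r\geq k\geq4$, and let $G=(X,Y;E)$ be a 2-connected bipartite graph with $|Y|\geq k$ and $c(G)<2k$. Then every $X^*\subseteq X$ with $|X^*|\geq k$ satisfies
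\begin{equation}\label{eqmain}
|X^*|\leq \mu\Big\lfloor\frac{|N(X^*)|-2+D(G,X^*)}{r-2}\Big\rfloor+\eps .
\end{equation}
\end{thm}

For example, when $k$ is odd and $r=k+1$, the coefficient of $|Y|$ drops from $\frac{k}{k+4}$ in Theorem~\ref{KL} to $\frac12$. Taking $r=k$ and $X^*=X$ gives the following.

\begin{cor}
For $r\geq4$, Part (ii) of Conjecture~\ref{jack} holds, even with the floor replaced by a ceiling.
\end{cor}

Taking $k=|X|\geq 4$ instead recovers Part (i).

\section{Proof outline}

In a minimum counterexample, no set of $i(r-2)$ vertices of $Y$ has only $i\mu$ neighbors, unless $X$ is small. We look for such a set among the last vertices of the paths obtained from a longest path by P\'osa rotations~\cite{Posa}. Their neighbors all lie on one cycle. The argument of~\cite{GLSZ} finds $r-1$ such vertices, and our Main Lemma uses 2-connectedness to find $2(r-2)$.

Section 4 sets up the rotations, and Section 5 proves the Main Lemma. Section 6 describes a minimum counterexample. Section 7 treats graphs whose longest paths are barely longer than their longest cycles, by adapting an argument of~\cite{KLZ}. We complete the proof of Theorem~\ref{main} in Section 8 and return to hypergraphs in Section 9.

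\section{Structure of longest paths in bipartite graphs}

Let $G=(X,Y;E)$ be bipartite. For a subgraph $F$ and a vertex $u$, write $X(F)=X\cap V(F)$, $Y(F)=Y\cap V(F)$,
\[N_F(u)=N(u)\cap V(F),\qquad d_F(u)=|N_F(u)|,\qquad W_F(u)=N(u)\setminus V(F).\]
An {\em $X$-path} has both ends in $X$. On an oriented path or cycle, $v^+$ and $v^-$ are the successor and predecessor of $v$. For a path $Q$, the subpath from $u$ to $v$, in either direction, is $Q[u,v]$.

We use the following known lemma; see~\cite[Lemma 4.4]{KL} and also~\cite{J85}.

\begin{lem}\label{dirac}
Let $P$ be a path in a 2-connected bipartite graph $G$ with ends $u,v$ in the same part. Then $c(G)\geq\min\{|V(P)|-1,\,2(d_P(u)+d_P(v)-2)\}$.
\end{lem}

The next lemma is a standard companion to it.

\begin{lem}\label{ear}
Let $P$ be a path in a 2-connected graph, $a$ its first vertex, and $y$ the last neighbor of $a$ on $P$. Suppose a cycle $K$ meets $P$ but contains no vertex of $P$ preceding $y$. Then $N_P(a)$ is contained in a path that has two distinct ends on $K$ and is otherwise disjoint from $K$.
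\end{lem}

\begin{proof}
Take two disjoint paths from $P[a,y]$ to $K$, possibly trivial. If neither starts at $y$, follow $P$ from $y$ until it meets $K$ or one of the two paths, and reroute one path accordingly. So we may assume that they start at $y$ and at some $v\neq y$. Let $y'$ be the first neighbor of $a$ after $v$ on $P$. Then $P[v,a]P[y',y]$ contains $N_P(a)$ and joins the two paths.
\end{proof}

\begin{definition}
Let $P$ be a longest $X$-path in $G$, with first vertex $a$ and with $|X(P)|\geq2$. We allow three operations on a path $Q$ from $a$ to $u$:
\begin{itemize}
\item if $u\in X$, {\em append} a vertex of $W_Q(u)$;
\item if $u\in Y$, {\em delete} $u$;
\item {\em rotate at} $v\in N_Q(u)$, that is, replace $Q$ with $Q[a,v]Q[u,v^+]$.
\end{itemize}
The {\em family} $\cP$ of $P$ consists of all paths obtainable from $P$ by these operations. Let $T$ be the set of last vertices of members of $\cP$, and put
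\[R=T\cap X,\qquad S=T\cap Y,\qquad B=N(S).\]
Let $P[a,b]$ be the component of $P-T$ containing $a$. The other components of $P-T$ are the {\em segments}, and $\rho$ is their number. A {\em tip set} is a set $W_Q(u)$, where $Q\in\cP$ is an $X$-path with last vertex $u$.
\end{definition}

Each operation can be undone by another one. All members of $\cP$ have the same vertices in $X$, and all tip sets lie in $S$.

\begin{lem}\label{posa}
Let $Q\in\cP$ have last vertex $u$.
\begin{enumerate}
\item[(a)] $Q-T=P-T$. Hence $Q$ consists of $P[a,b]$ followed by $\rho+1$ subpaths inside $T$, called {\em runs}, which are separated by the segments.
\item[(b)] Every run of $Q$ contains a vertex of $X$.
\item[(c)] Each neighbor of $u$ outside $T$ is either $b$ or the last vertex on $Q$ of some segment. If $u\in Y$, then $u$ is not adjacent to the last vertex of $X$ that precedes a segment on $Q$.
\item[(d)] Some $Q_0\in\cP$ ends at a neighbor $u_0$ of $b$, and $B\subseteq X(Q_0[b,u_0])$. In particular, $B$ lies on a cycle or $|B|\leq1$.
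\end{enumerate}
\end{lem}

\begin{proof}
(a) Every vertex added or removed by an operation lies in $T$, and every edge added or removed has an end in $T$.

(b) It suffices to show that each $y\in S\cap V(Q)$ is next to a vertex of $R$ on $Q$. This is clear if $y=u$. Otherwise, transform $Q$ into a path ending at $y$, and consider the first operation that removes an edge of $Q$ at $y$. It is a rotation, and the new last vertex is an end of that edge. If this end is not $y$, it lies in $R$. If it is $y$, then deleting $y$ shows that the other neighbor of $y$ on $Q$ lies in $R$.

(c) Neighbors of $u$ outside $Q$ lie in $S$ if $u\in X$, and do not exist if $u\in Y$, since $P$ is longest. If $v\in N_Q(u)$, then rotating at $v$ gives $v^+\in T$. If also $u\in Y$ and $v\neq u^-$, then a deletion gives $v^{++}\in T$. Both statements follow.

(d) Take $Q_0$ ending at the successor of $b$ on $P$. By (c), no vertex of $B$ precedes $b$.
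\end{proof}

\begin{lem}\label{hubs}
Let $t=\max_{u\in R}|N(u)\setminus S|$. Then $t\leq\rho+1$, and there are $Q\in\cP$ and $z_1,\ldots,z_t\in R$ such that the sets $W_Q(z_i)$ are pairwise disjoint tip sets.
\end{lem}

\begin{proof}
The inequality follows from Lemma~\ref{posa}(c). Let $Q$ end at a vertex attaining $t$, let $y_1,\ldots,y_t$ be its neighbors outside $S$ in their order on $Q$, and put $z_i=y_i^+$. Rotating at $y_i$ shows that $W_Q(z_i)$ is a tip set. Suppose $w\in W_Q(z_h)\cap W_Q(z_i)$ with $h<i$. Rotate at $y_h$, append $w$, and rotate at $z_i$. The resulting path ends at $y_i$, contrary to $y_i\notin S$.
\end{proof}

The following counting argument comes from Gy\H{o}ri, Lemons, Salia and Zamora~\cite{GLSZ}.

\begin{lem}\label{count}
Suppose that all tip sets are nonempty. Let $Q\in\cP$ be an $X$-path with last vertex $u$, let $e\in V(Q)-u$, and suppose that exactly $\lambda$ neighbors of $u$ precede $e$ on $Q$. Then there is $Z\subseteq S$ with $|Z|=d(u)-\lambda-1$ such that each $y\in Z$
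\begin{enumerate}
\item[(i)] is the last vertex of a member of $\cP$ that begins with $Q[a,e]$, and
\item[(ii)] either lies on $Q$ after $e$, or lies outside $Q$ and has a neighbor on $Q$ after $e$.
\end{enumerate}
\end{lem}

\begin{proof}
List the neighbors of $u$ on $Q[e,u]$ backwards as $y_1=u^-,y_2,\ldots$, and let $v_i=y_i^+$. Start with $Z=W_Q(u)$. For each $i\geq2$, choose $w_i$ in the tip set $W_Q(v_i)$. If $w_i$ is adjacent to no $v_h$ with $h<i$, add $w_i$ to $Z$. If $w_i$ is adjacent to such a $v_h$, add $v_i^+$ instead; it becomes the last vertex when we rotate at $y_h$, append $w_i$, and rotate at $v_i$. The added vertices are new and distinct.
\end{proof}

\section{The Main Lemma}

\begin{lem}[Main Lemma]\label{mainlem}
Suppose that $d(x)\geq r$ for all $x\in X$, that $\rho\geq1$, and that every tip set has at least $s\geq1$ vertices. Then some $z\in R$ has $|S\setminus N(z)|\geq r-2$. If $\rho\geq2$, then some $z\in R$ has $|S\setminus N(z)|\geq r-3+s$.
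\end{lem}

\begin{proof}
Choose an $X$-path $Q\in\cP$ whose last run has the fewest vertices of $X$. Let $u$ be the last vertex of $Q$, let $\sigma$ be its last segment, and let $e$ be the last vertex of $\sigma$. Since $e\notin T$, the choice of $Q$ gives:
\begin{equation}\label{min}
\mbox{no member of $\cP$ ends with $Q[e,v]$, where $v\in V(Q[e,u])-u$.}
\end{equation}
Let $\cQ$ consist of the members of $\cP$ that begin with $Q[a,e]$. Any $X$-path in $\cQ$ can play the role of $Q$. Let $\lambda$ and $Z$ be as in Lemma~\ref{count}.

A {\em jump} of $Q$ is an $X$-path $Q^*$ obtained in one of two ways. Either we rotate at a neighbor of $u$ preceding $e$, or we append some $w$, rotate at a neighbor of $w$ preceding $e$, and delete the last vertex. In both cases the vertex at which we rotate, the {\em pivot}, precedes $\sigma$. So does the last vertex $z$ of $Q^*$, and $Q^*$ ends with $Q[u,z]$.

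If $z$ has a neighbor $y$ on $Q$ after $e$, then rotating $Q^*$ at $y$ contradicts~\eqref{min}. If some $w'\in W_{Q^*}(z)$ has a neighbor $v$ on $Q$ after $e$, then appending $w'$ and rotating at $v$ contradicts~\eqref{min}. By Lemma~\ref{count}(ii),
\begin{equation}\label{jump}
Z\cap W_{Q^*}(z)=\emptyset,\quad\mbox{and}\quad Z\cap N(z)=\emptyset\ \mbox{ for a jump of the first kind.}
\end{equation}

\medskip
{\bf Case 1:} $\lambda\geq2$ for some choice of $Q$ in $\cQ$. Let $y_1,\ldots,y_\lambda$ be the neighbors of $u$ preceding $e$, in their order on $Q$, and put $z_i=y_i^+$. Suppose $w\in W_Q(z_h)\cap W_Q(z_i)$ with $h<i$. Rotate at $y_h$, append $w$, rotate at $z_i$, and rotate at $u$. This gives
\[Q[a,y_h]\;u\;Q[y_i,z_h]\;w\;Q[z_i,u^-],\]
contradicting~\eqref{min}. So the tip sets $W_Q(z_i)$ are pairwise disjoint. By~\eqref{jump},
\[|S\setminus N(z_1)|\geq(\lambda-1)s+r-\lambda-1\geq r-3+s,\]
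which proves both statements.

\medskip
{\bf Case 2:} $\lambda\leq1$ for every choice of $Q$ in $\cQ$. Then $|Z|\geq r-2$. The last vertex of $X$ preceding $\sigma$ lies in $R$ by Lemma~\ref{posa}(b). It has no neighbor in $Z$, by Lemmas~\ref{posa}(c) and~\ref{count}(i). This proves the first statement.

Now let $\rho\geq2$. Let $\sigma'$ be the segment preceding $\sigma$ on $Q$. Let $x_1$ be the last vertex of $X$ before $\sigma'$, and $x_2$ the first vertex of $X$ after $\sigma'$. Both lie in $R$ and precede $\sigma$.

Some $X$-path in $\cQ$ has a jump. Otherwise $\cQ$ would be closed under the three operations, and the first run of $Q$ could not lie in $T$. So we may assume that $Q$ has a jump $Q^*$, and we choose $Q$ and $Q^*$ with pivot $x_2$ if possible. Let $W$ be the tip set of $Q^*$. By~\eqref{jump}, $|Z\cup W|\geq r-2+s$.

If the pivot does not precede $\sigma'$, then it is the last vertex of $\sigma'$ or comes later. So $Q^*$ agrees with $Q$ through $\sigma'$, and Lemma~\ref{posa}(c) shows that $x_1$ has no neighbor in $Z\cup W$.

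If the pivot precedes $\sigma'$, then no member of $\cQ$ ends at a neighbor of $x_2$, so $x_2$ has no neighbor in $Z$. Moreover, $x_2$ is the last vertex of $X$ preceding $\sigma'$ on $Q^*$. Hence it has no neighbor in $W$ either.
\end{proof}

\begin{cor}\label{size}
Under the conditions of Lemma~\ref{mainlem}, suppose also that $s\geq2$ and $2s\geq r-1$. Then $|S|\geq2r-4$, and if $\rho\geq2$, then $|S|\geq2r-6+s$.
\end{cor}

\begin{proof}
Every vertex of $R$ has at least $r-t$ neighbors in $S$, where $t\leq\rho+1$ is as in Lemma~\ref{hubs}. For $t\leq3$ the result follows from Lemma~\ref{mainlem}. For $t\geq4$, Lemma~\ref{hubs} gives
\[|S|\geq|N(z_1)\cap S|+\sum_{i=2}^t|W_Q(z_i)|\geq r-t+(t-1)s\geq r-4+3s\geq2r-5+s.\qedhere\]
\end{proof}

\section{Lemmas for induction}

Fix $r\geq k\geq4$. For $A\subseteq X$ and an integer $m$, put
\[\Phi_G(A)=|N_G(A)|+D(G,A),\qquad f(m)=2+(r-2)\Big\lceil\frac{m-\eps}{\mu}\Big\rceil .\]
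Then~\eqref{eqmain} is equivalent to $\Phi_G(X^*)\geq f(|X^*|)$. Call $G$ {\em admissible} if it is 2-connected, $c(G)\leq2\ell$, and
\begin{equation}\label{star}
\mbox{there is no cycle $C$ of length $2\ell$ with $Y(C)\subseteq N(x)$ for some $x\in X\setminus V(C)$.}
\end{equation}
We will prove~\eqref{eqmain} for all admissible graphs. This suffices by the next lemma.

\begin{lem}
If $G$ is 2-connected, $c(G)\leq2\ell$ and $|Y|\geq k$, then $G$ is admissible.
\end{lem}

\begin{proof}
Suppose $C$ and $x$ violate~\eqref{star}, and let $U=V(C)+x$. Some vertex of $Y\setminus U$ lies on a path with distinct ends $u,v\in U$ and no other vertex in $U$. We find a $(u,v)$-path in $G[U]$ containing $Y(C)$; together these paths form a cycle longer than $C$.

For $w\in V(C)$, let $y_w$ be the last vertex of $Y$ strictly before $w$ on $C$. If $uv$ is an edge of $C$, take $C-uv$. If $u=x$, go forward from $v$ to $y_v$ and then to $x$; the case $v=x$ is symmetric. Otherwise go forward from $u$ to $y_v$, through $x$ to $y_u$, and backward to $v$.
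\end{proof}

\begin{lem}\label{reduce}
Let $G$ be admissible, $A\subseteq X$, $|A|\geq k$ and $z\in X\setminus A$. Then there is an admissible graph $G'$ with first part $X-z$ such that $\Phi_{G'}(A)\leq\Phi_G(A)$.
\end{lem}

\begin{proof}
If $G-z$ is 2-connected, take $G'=G-z$. Otherwise each end-block of $G-z$ contains a neighbor of $z$ that is not a cut vertex of $G-z$. Choose one in each end-block, and call them $y_1,\ldots,y_q$. Obtain $G'$ from $G-z$ by identifying them into one vertex $y$ and removing parallel edges.

The graph $G'-y$ is connected. For $v\neq y$, either $G-z-v$ is connected or each of its components contains some $y_i$. So $G'$ is 2-connected.

Call $x$ {\em shared} if it is adjacent to at least two of the $y_i$. A shared neighbor of $y_i$ is the cut vertex of the end-block of $y_i$, so each $y_i$ has at most one shared neighbor. Hence, if $q'\geq1$ of the $y_i$ lie in $N(A)$, the degree sum of $A$ drops by at most $q'-1$, while $|N(A)|$ drops by $q'-1$. Thus $\Phi_{G'}(A)\leq\Phi_G(A)$.

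A cycle of $G'$ through $x_1yx_2$ gives a cycle of the same length in $G$ if some $y_i$ is adjacent to both $x_1$ and $x_2$. Otherwise it gives a longer one through $z$. So $c(G')\leq 2\ell$.

Finally, suppose $C$ and $x$ violate~\eqref{star} in $G'$. Then $C$ contains a path $x_1yx_2$. We may replace $x_1$ or $x_2$ by $x$ on $C$, so any two of $x,x_1,x_2$ have a common neighbor among the $y_i$. Since no $y_i$ has two shared neighbors, one $y_i$ is adjacent to all three. Then~\eqref{star} fails in $G$.
\end{proof}

Suppose from now on that~\eqref{eqmain} fails for an admissible graph $G_0$ and a set $X^*$, with $|X|$ minimum. By Lemma~\ref{reduce}, $X^*=X$, and~\eqref{eqmain} holds for every proper subset of $X$ of size at least $k$.

Obtain $G=(X,Y;E)$ from $G_0$ by attaching $\max\{0,r-d_{G_0}(x)\}$ new leaves to each $x\in X$. Then $d_G(x)\geq r$ for all $x\in X$, and $|N_G(A)|=\Phi_{G_0}(A)$ for all $A\subseteq X$. All cycles and $X$-paths of $G$ lie in the 2-connected graph $G_0$.

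Let $m=|X|$ and $n=|Y|$. Then $n<f(m)$, and either $m=k$ or $f(m-1)<f(m)$. So for some $j\geq2$,
\begin{equation}\label{nm}
m=\mu j+1+\eps\qquad\mbox{and}\qquad n<(j+1)(r-2)+2 .
\end{equation}
Furthermore,
\begin{equation}\label{peel}
\mbox{if $1\leq i\leq j-2$, then no $S'\subseteq Y$ has $|S'|\geq i(r-2)$ and $|N(S')|\leq i\mu$.}
\end{equation}
Indeed, $X\setminus N(S')$ would be a proper subset of $X$ of size at least $m-i\mu\geq k$. It would have at least $(j-i+1)(r-2)+2$ neighbors, none of them in $S'$, contradicting~\eqref{nm}.

Let $c(G)=2g$, so $g\leq\ell$, and let $p$ be the largest number of vertices of $X$ on a path. Since $G$ is connected and $m>g$, we have $p\geq g+1$.

\section{Longest paths and longest cycles in a counterexample}

The proof of the next lemma follows the tight pair method of Kostochka, Luo and Zirlin~\cite{KLZ}.

\begin{lem}\label{long}
$p\geq g+2$.
\end{lem}

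\begin{proof}
Suppose $p=g+1$. Then for every longest cycle $C$,
\begin{equation}\label{indep}
\mbox{the sets $W_C(x)$ with $x\in X\setminus V(C)$ are pairwise disjoint.}
\end{equation}
Indeed, if $w\in W_C(x_1)\cap W_C(x_2)$, take a shortest path from $\{x_1,x_2\}$ to $C$ in $G_0-w$. It extends to a path containing $x_1,x_2$ and $X(C)$.

Choose a longest cycle $C$ and $x\in X\setminus V(C)$ to maximize $t=d_C(x)$. By~\eqref{star}, $t\leq\ell-1$. Write $W$ for $W_C$. Orient $C$, and let $C[u,v]$ and $\overleftarrow C[u,v]$ be the forward and backward paths from $u$ to $v$.

Put $q=\max\{t,2\}$. Take $q$ paths from $x$ to $C$ that share only $x$, with ends $v_1,\ldots,v_q$; if $t\geq2$, take the $t$ edges. By~\eqref{indep}, each path has length at most two. Let $z_i$ be the first vertex of $X$ after $v_i$ on $C$. If $v_i\in X$, then $v_i^+\notin N(x)$, since $C$ is longest. Hence the $z_i$ are distinct. For $h\neq i$, let $\Pi_{hi}$ be the path that follows $C[z_h,v_i]$, passes through $x$ to $v_h$, and follows $\overleftarrow C[v_h,z_i]$. It contains $X(C)+x$. We claim that
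\begin{equation}\label{disj}
\mbox{the sets $W(z_1),\ldots,W(z_q)$ and $W(x')$ for $x'\in X\setminus V(C)$ are pairwise disjoint.}
\end{equation}
Let $w\in W(z_i)$. If $w$ lies on the path from $x$ to $v_i$, then replacing $v_i^+$ by $w$ on $C$ increases $t$, which is impossible. So $w$ extends the path that goes from $x$ to $v_i$ and then follows $\overleftarrow C[v_i,z_i]$. As $p=g+1$ and $C$ is longest, $w$ has no neighbor outside $C$. Finally, a vertex of $W(z_h)\cap W(z_i)$ would close $\Pi_{hi}$ into a longer cycle. This proves~\eqref{disj}.

A {\em crossing} is a vertex $u\in X$ such that, for some $h\neq i$, the path $u^-uu^+$ lies on $C[z_h,v_i]$, $u^+\in N(z_h)$ and $u^-\in N(z_i)$. We next show that
\begin{equation}\label{base}
\mbox{at least $3r-4$ vertices of $Y$ lie in no set $W(x')$ with $x'\in X\setminus V(C)$, $x'\neq x$.}
\end{equation}

{\bf Case 1:} There is no crossing. Consider the vertices of $Y$ on $C[z_h,z_i]$ in order. A neighbor of $z_i$ is never directly followed by a neighbor of $z_h$. Here we also use that if $v_i\in X$, then $v_i^+\notin N(z_h)$, as otherwise $v_i^+$ closes $\Pi_{hi}$. The same holds on $C[z_i,z_h]$ with $h$ and $i$ exchanged. So $d_C(z_h)+d_C(z_i)\leq g+2$ for all $h\neq i$. Therefore $Y(C)$, $W(x)$ and the sets $W(z_i)$ together contain at least
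\[g+(r-q)+q(r-1-g/2)=3r-4+(q-2)(r-2-g/2)\geq3r-4\]
vertices.

{\bf Case 2:} There is a crossing $u$, for the pair $h,i$. Adding $z_hu^+$ and $z_iu^-$ to $\Pi_{hi}-u$ gives a longest cycle $C'$ with $d_{C'}(u)\geq2$. So $t\geq2$, all $v_1,\ldots,v_q$ lie in $Y$, and $Y(C')=Y(C)$. Hence $|W(u)|\geq r-t$. By~\eqref{indep} for $C'$, the set $W(u)$ is disjoint from $W(x')$ for all $x'\in X\setminus V(C)$ other than $x$.

The set $W(u)$ is also disjoint from $W(x)$, and from $W(z_l)$ whenever $z_l\neq u$. Indeed, a common vertex $w$ would give one of the following cycles, each containing $X(C)+x$:
\[
\begin{array}{ll}
x\,w\,\overleftarrow C[u,z_h]\,C[u^+,v_h]\,x&\mbox{if $w\in W(x)$;}\\[2pt]
x\,\overleftarrow C[v_l,u^+]\,C[z_h,u]\,w\,C[z_l,v_h]\,x&\mbox{if $w\in W(z_l)$ and $v_l$ is on $C[u^+,v_h^-]$;}\\[2pt]
x\,\overleftarrow C[v_i,u]\,w\,C[z_l,u^-]\,C[z_i,v_l]\,x&\mbox{if $w\in W(z_l)$ and $v_l$ is on $C[v_h,u^-]$.}
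\end{array}
\]

At most one $z_l$ has $|W(z_l)|\leq1$. For if $z_l$ and $z_{l'}$ both did, then $g=\ell$ and both would be adjacent to all of $Y(C)$. The cycle $x\,\overleftarrow C[v_{l'},z_l]\,C[z_{l'}^+,v_l]\,x$ and the vertex $z_{l'}$ would violate~\eqref{star}.

Now take $t-1$ of the vertices $z_l\neq u$. The smallest of their sets $W(z_l)$, together with $Y(C)$, has at least $r$ vertices. Adding the other $t-2$ sets, $W(x)$ and $W(u)$, we get at least $r+2(t-2)+2(r-t)=3r-4$ vertices. This proves~\eqref{base}.

\smallskip
There are $m-g-1\geq\mu(j-2)$ vertices $x'\neq x$ in $X\setminus V(C)$, and each has $|W(x')|\geq r-\ell+1$. Also $\mu(r-\ell+1)\geq2\mu+(r-\ell-1)\geq r-2$. So $n\geq3r-4+(j-2)(r-2)$, contradicting~\eqref{nm}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemmas~\ref{dirac} and~\ref{long}, every longest $X$-path $Q$, with ends $u$ and $v$, satisfies
\begin{equation}\label{sum}
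d_Q(u)+d_Q(v)\leq\ell+2 .
\end{equation}
Let $d$ be the maximum of $d_Q(u)$ over all such paths $Q$ and their ends $u$. The neighbors of $u$ on $Q$ lie on a cycle or number one, so $d\leq\ell$. Put
\[s'=r-d,\qquad s=r-\min\{d,\ell+2-d\}.\]
Then
\begin{equation}\label{ss}
s'\geq1,\qquad s\geq r-\mu-1\geq2,\qquad 2s\geq r-1,\qquad s+s'\geq r-1 .
\end{equation}

\begin{claim}\label{seg}
The family of any longest $X$-path has $S\cap N(a)=\emptyset$, $b\neq a$ and $\rho\geq1$. Its tip sets have at least $s'$ vertices.
\end{claim}

\begin{proof}
No member of the family ends at a neighbor of $a$, since $p>g$. So $S\cap N(a)=\emptyset$, and $b\neq a$ by Lemma~\ref{posa}(d). If $\rho=0$, then $N(T)\subseteq T+b$ by Lemma~\ref{posa}(c), and $b$ separates $a$ from $R$ in $G_0$. The last statement follows from the definition of $d$.
\end{proof}

Fix a longest $X$-path $P$ whose first vertex $a$ has $d_P(a)=d$, and let $\cP$ be its family. By Claim~\ref{seg} and Lemma~\ref{posa}(a), every member of $\cP$ contains $N_P(a)$. So by~\eqref{sum}, all tip sets of $\cP$ have at least $s$ vertices. Corollary~\ref{size} yields
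\begin{equation}\label{S}
|S|\geq2r-4,\qquad\mbox{and}\qquad|S|\geq2r-6+s\ \mbox{ if }\rho\geq2 .
\end{equation}
In particular $n\geq|S|+|N(a)|\geq3r-4$, so $j\geq3$.

Let $Q_0$ be as in Lemma~\ref{posa}(d), and let $K$ be the cycle obtained by closing $Q_0[b,u_0]$. Then $B\subseteq X(K)$. Let $P'$ be the reverse of $Q_0$, with $u_0$ removed if $u_0\in Y$. This is a longest $X$-path ending at $a$. Let $\cP'$ be its family, and define $R',S',B',K'$ for $\cP'$ in the same way.

\begin{claim}\label{apart}
If $p\geq3\mu+\eps+1$, then no member of $\cP'$ ends at a vertex of $K$ or at a vertex with a neighbor in $K-b$. Moreover, $V(K)\cap V(K')\subseteq\{b\}$.
\end{claim}

\begin{proof}
Let $\kappa=|X(K)|$. Suppose $Q\in\cP'$ agrees with $P'$ up to $b$ and avoids $K$ afterwards, as $P'$ does. If the last vertex of $Q$ has a neighbor in $K-b$, we obtain a path of length at least $2(p-\kappa)$ that joins two vertices of $K$ and otherwise avoids $K$. Adding the longer arc of $K$ between them gives $2(p-\kappa)+\kappa\leq2\ell$. Then $2p\leq3\ell$, so $p\leq3\mu+\eps$, a contradiction. Hence each operation on $Q$ produces a path of the same form, and the claim follows by induction.
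\end{proof}

\subsection{The case $j=3$}

By~\eqref{nm}, it suffices to prove $n\geq4r-6$.

Suppose first that $p=m=3\mu+\eps+1$. By Claim~\ref{apart}, $R'\cap B=\emptyset$, so $N(R')\cap S=\emptyset$. Since $S'\subseteq N(R')$, the Main Lemma applied to $\cP'$ gives $|N(R')|\geq r+(r-2)$. With~\eqref{S}, we get $n\geq4r-6$.

So let $x\in X\setminus V(P)$. As $P$ is longest, the common neighbors $y_1,\ldots,y_q$ of $a$ and $x$ lie on $P$. The set $S$ is disjoint from $N(a)\cup N(x)$, so
\begin{equation}\label{first}
n\geq|S|+2r-q .
\end{equation}
Thus we may assume $q\geq3$.

Let $Q\in\cP$ be any $X$-path, with last vertex $u$. Number the $y_i$ in their order on $Q$, and put $z_i=y_i^-$. Each $Q[z_i,a]Q[y_i,u]$ is a longest $X$-path. Therefore $W_Q(z_i)$ has at least $s'$ vertices and is disjoint from $N(x)$ and from $W_Q(u)$. The sets $W_Q(z_i)$ are also pairwise disjoint: a common vertex $w$ for $h<i$ would give the longer path
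\[x\,Q[y_h,z_i]\,w\,Q[z_h,a]\,Q[y_i,u].\]

{\bf Case 1:} $\rho=1$. Suppose $z_i\in B$. Since $y_i\notin S$ and no vertex of $B$ precedes $b$, the vertex $y_i$ lies in the unique segment. By Lemma~\ref{posa}(c), $z_i$ is in $R$ or is an end of this segment. So $y_i$ is the first or second vertex of the segment. Hence at most one $z_i$ lies in $B$, and the other $q-1$ sets $W_Q(z_i)$ avoid $S$. Counting them together with $S$, $N(x)$ and $N_Q(a)\setminus N(x)$, we get
\[n\geq(q-1)s'+(2r-4)+r+(d-q)\geq3r-6+d+s'=4r-6 .\]

{\bf Case 2:} $\rho\geq2$ and $s'=1$. Then $d=\ell=r-1$ and $s=r-2$. By~\eqref{sum}, every vertex of $R$ has at most two neighbors outside $S$. The Main Lemma gives $|S|\geq(r-3+s)+(r-2)=3r-7$. As $q\leq d=r-1$, inequality~\eqref{first} yields $n\geq4r-6$.

{\bf Case 3:} $\rho\geq2$ and $s'\geq2$. By~\eqref{S} and~\eqref{first}, we may assume $q\geq s+1$.

Some vertex of $S$ has degree at least two. Otherwise the tip sets of $\min\{2,\mu\}$ vertices of $R$ would violate~\eqref{peel} with $i=1$, by~\eqref{ss}. Take a member of $\cP$ ending at such a vertex $y$, rotate at a neighbor of $y$ other than $y^-$, and delete the last vertex. This shows that we may choose $Q$ to contain a vertex $y\in S$. Counting $N(x)$, $N_Q(a)\setminus N(x)$, the sets $W_Q(z_i)$, $W_Q(u)$ and $y$, we get
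\begin{align*}
n&\geq r+(d-q)+qs'+s+1\geq r+d+(s+1)s'=2r+ss'\\
&\geq2r+2(s+s'-2)\geq4r-6 .
\end{align*}

\subsection{The case $j\geq4$}

By~\eqref{peel} and~\eqref{S}, $|B|>2\mu$. This is a contradiction when $k$ is odd. So $\eps=1$, $r\geq2\mu+2$, and $K$ is a longest cycle with $X(K)=B$ and $|B|=\ell$.

Suppose $p\geq3\mu+2$. Any two longest cycles in a 2-connected graph share at least two vertices. So by Claim~\ref{apart}, $K'$ is not longest, and $|B'|\leq2\mu$. By the same claim, no neighbor of $a$ on $Q_0$ comes after $b$. Lemma~\ref{ear} then gives a path between two vertices of $K$, otherwise disjoint from $K$, that contains $d$ vertices of $Y$. Its length is at most $\ell$, since $K$ is longest. So $2d-2\leq\ell$, that is, $d\leq\mu+1$ and $s'\geq r-\mu-1$. Now Corollary~\ref{size} applies to $\cP'$ and gives $|S'|\geq2r-4$, contradicting~\eqref{peel}.

Hence $p\leq3\mu+1=\ell+\mu$. Since $G$ is connected, this implies:
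\begin{equation}\label{short}
\parbox{13cm}{every cycle in $G-V(K)$, and every path in $G-V(K)$ with an end adjacent to $K$, contains at most $\mu$ vertices of $X$.}
\end{equation}
Let $O=X\setminus B$, so $|O|=\mu(j-2)+1$ and $N(O)\cap S=\emptyset$.

\begin{claim}\label{few}
$d_K(u)\leq\mu+2$ for every $u\in O$.
\end{claim}

\begin{proof}
Let $t$ be as in Lemma~\ref{hubs}. If $t\geq5$, then four of the tip sets in that lemma contain at least $4s\geq2r-4$ vertices and have all their neighbors in $B-z_1$. This contradicts~\eqref{peel}, so $t\leq4$.

Suppose $d_K(u)\geq\mu+3$. Then $|S\cap V(K)|\leq\mu-2$. So at least five of the successors on $K$ of the vertices of $N_K(u)$ are not next to a vertex of $S$ on $K$. By Lemma~\ref{posa}(c), a vertex of $B\setminus R$ is $b$ or an end of a segment, and hence is next to a vertex of $S$ on $K$. Thus our five vertices lie in $R$. Each of them has at least $r-4-(\mu-2)$ neighbors in $S\setminus V(K)$. These five sets are pairwise disjoint, since otherwise a cycle would contain $X(K)+u$. Four of them contain at least $4(r-\mu-2)\geq2r-4$ vertices and have at most $\ell-1$ neighbors, contradicting~\eqref{peel}.
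\end{proof}

\begin{claim}\label{piece}
Every nonempty $A\subseteq O$ has a nonempty subset $A_1$ with $|A_1|\leq\mu$ for which some $Y_1\subseteq N(A_1)\setminus V(K)$ has no neighbor in $A\setminus A_1$ and satisfies one of the following:
\begin{enumerate}
\item[(i)] $|Y_1|\geq r-2$;
\item[(ii)] $|Y_1|\geq r-d_K(u)$ for some $u\in A_1$, where $|A_1|=1$ or $d_K(u)+|A_1|\leq\mu+2$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Gamma=G[A\cup N(A)]-V(K)$, and let $L$ be a longest $X$-path in $\Gamma$. Put $\beta=|X(L)|$. If $\beta=1$, take $A_1=X(L)$ and $Y_1=N_\Gamma(A_1)$. So let $\beta\geq2$, and orient $L$ from $u'$ to $u$, where $d_K(u)\leq d_K(u')$.

Let $v$ be an end of any longest $X$-path in $\Gamma$. By~\eqref{short}, $v$ has at most $\mu$ neighbors on this path, and at most $\mu-1$ if $d_K(v)\geq1$. By Claim~\ref{few} and $r\geq2\mu+2$, it has a neighbor in $\Gamma$ outside the path. So Lemma~\ref{count} applies to $L$ in $\Gamma$, with $e=u'$. It gives a set $Z$ with $|Z|\geq r-d_K(u)-1$. By Lemma~\ref{posa}(d) and~\eqref{short}, $N_\Gamma(Z)$ is a subset of $X(L)$ of size at most $\mu$. If $d_K(u)\leq1$, then (i) holds with $A_1=N_\Gamma(Z)$ and $Y_1=Z$.

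Let $d_K(u)\geq2$, and take $A_1=X(L)$. By~\eqref{short}, $\beta\leq\mu$. Choose a neighbor $w$ of $u'$ in $\Gamma-V(L)$; then $N_\Gamma(w)\subseteq A_1$. If $w\notin Z$, put $Y_1=Z+w$. If $w\in Z$, then $A_1$ lies on a cycle of $\Gamma$. In this case its component contains no other vertex of $A$, and we put $Y_1=N_\Gamma(u)$. Either way, $|Y_1|\geq r-d_K(u)$.

It remains to bound $d_K(u)+\beta$; a similar count appears in~\cite{LL}. Let $i=|N_K(u)\cap N_K(u')|$. The vertices of $N_K(u)\cup N_K(u')$ cut $K$ into at least $2d_K(u)-i$ arcs. At least $\max\{2,i\}$ of these arcs join a neighbor of $u$ to a different neighbor of $u'$. Each such arc contains at least $\beta$ vertices of $X$, since $K$ is longest. Hence
\[\ell\geq2d_K(u)-i+\max\{2,i\}(\beta-1)\geq2d_K(u)+2\beta-4,\]
and so $d_K(u)+\beta\leq\mu+2$.
\end{proof}

Apply Claim~\ref{piece} to $O$, then to $O\setminus A_1$, and so on. We obtain a partition $O=A_1\cup\ldots\cup A_h$ with $h\geq j-1$, and pairwise disjoint sets $Y_1,\ldots,Y_h$ that avoid $S\cup V(K)$.

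\medskip
{\bf Case 1:} $d_K(u)\leq2$ for all $u\in O$. Then every $|Y_i|\geq r-2$. The set $N(A_h)$ has at least $r$ vertices and avoids $S,Y_1,\ldots,Y_{h-1}$. So
\[n\geq(2r-4)+(j-2)(r-2)+r=(j+1)(r-2)+2,\]
contradicting~\eqref{nm}.

\medskip
{\bf Case 2:} $d_K(u)\geq3$ for some $u\in O$. By~\eqref{star}, $\ell>3$, so $\mu\geq2$. The cycle $K$ has at least three vertices in $Y\setminus S$. No inner vertex of a segment lies in $B=X(K)$, so each segment has at most one vertex in $Y$. Therefore $\rho\geq2$. By~\eqref{S} and $s\geq r-\mu-1\geq\mu+1$,
\begin{equation}\label{surplus}
|S\cup Y(K)|\geq(2r-6+s)+3\geq2r-2+\mu .
\end{equation}

Put $\theta=r-2-\mu\geq2$. By Claims~\ref{few} and~\ref{piece}, $|Y_i|\geq\theta+|A_i|$ when $|A_i|\geq2$, and $|Y_i|\geq\theta$ when $|A_i|=1$. Merge the one-element parts in pairs, together with their sets $Y_i$. A merged pair has size $2\leq\mu$, and its set has at least $2\theta\geq\theta+2$ vertices. We still have at least $j-1$ parts, and at most one of them is a single vertex. Hence
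\[\sum_i|Y_i|\geq\theta(j-1)+|O|-1=(r-2)(j-1)-\mu .\]
With~\eqref{surplus} this gives $n\geq(j+1)(r-2)+2$, contradicting~\eqref{nm}. The proof of Theorem~\ref{main} is complete. \qed

\section{Proofs for hypergraphs: Theorem~\ref{hyp} and Corollary~\ref{paths}}

{\bf Proof of Theorem~\ref{hyp}.} The bound is at least $2\mu+\eps=k-1$, so we may assume $e(\cH)\geq k$. Apply Theorem~\ref{main} to the incidence graph with $X^*=X$, noting that $D(G,X)=0$.

For sharpness, let $k\geq5$ and $t=\lfloor\frac{n-2}{r-2}\rfloor$. If $t\leq2$, take $k-1$ copies of the whole vertex set. Otherwise partition the vertex set into $\{a,b\}$ and sets $V_1,\ldots,V_t$ of size at least $r-2$. Take $\mu$ copies of each $V_i\cup\{a,b\}$, and $\eps$ further copies of $V_1\cup\{a,b\}$. This multi-hypergraph has $\mu t+\eps$ edges, and it is 2-connected since $\mu\geq2$. A Berge cycle uses edges meeting at most two of the $V_i$, so its length is at most $2\mu+\eps=k-1$. \qed

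\medskip
{\bf Proof of Corollary~\ref{paths}.} We may assume $m=e(\cH)\geq k$. As in~\cite{KL}, add a new vertex $y_0$ to every edge. Let $G$ be the resulting incidence graph with its leaves deleted. Since $\cH$ is connected, $G$ is 2-connected.

A cycle of length at least $2k$ in $G$ would contain a path avoiding $y_0$ with $k$ vertices in $X$ and $k-1$ vertices in $Y$. Since $r\geq k+1$, this path would extend at both ends to a Berge path of length $k$ in $\cH$. So $c(G)<2k$.

Use $r'=r+1$ in place of $r$ in the definitions of $\Phi_G$ and $f$. Then $\Phi_G(X)\leq n+1$, and it suffices to show that $\Phi_G(X)\geq f(m)$. If $G$ has at least $k$ vertices in $Y$, this is Theorem~\ref{main}. Otherwise $\Phi_G(X)\geq\ell+m\delta$, where $\delta=r'-\ell\geq3$. We have $\ell+k\delta\geq3r'-4$, because $(\ell-2)(\delta-2)\geq0$. Also $\mu\delta\geq r'-2$, because $\mu\geq2$. Hence
\[\Phi_G(X)\geq3r'-4+\frac{(r'-2)(m-k)}{\mu}\geq f(m).\]

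For sharpness, take the examples from the preceding proof with $n+1$ vertices and lower rank at least $r+1$, and remove from all edges a vertex that they share, namely $b$ in the second example. A Berge path in the result has at most $k-1$ edges. \qed

\end{document}
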